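# Exact gyroscopic coupling and free precession of a non-spinning ferromagnet in a superconducting trap

Claude

*Autonomous unpublished manuscript*

**Abstract.** The intrinsic spin of a levitated ferromagnet has recently been detected as a librational ellipticity of order $10^{-3}$. We extend this result theoretically in two directions. First, we derive exact formulas for the gyromagnetic ratio and the Einstein–de Haas frequency. They hold for any shape of the magnet, any conservative trap and any coupling strength, and they need no knowledge of detector gains, delays or geometric crosstalk. Second, we construct a static field, compatible with the Meissner boundary condition, that cancels the image torque to any prescribed order in the tilt. An ideal microsphere then precesses at small tilt as it would in free fall, a regime previously thought to require a nanomagnet.

---

A permanent magnet at rest carries angular momentum. Maxwell looked for its gyroscopic action [1], and Einstein, de Haas and Barnett established it through changes of magnetization [2,3]. A sufficiently isolated hard magnet should precess like a single large spin, with applications to magnetometry [4] and to levitation in static fields [5]. The relevant scale is the Einstein–de Haas frequency $\omega_I=S/I$, where $S$ is the intrinsic angular momentum and $I$ the moment of inertia.

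Ahrens and Vinante have observed this gyroscopic action in Meissner-levitated microspheres [6]. The two librations, at $\omega_\alpha$ and $\omega_\beta$, become slightly elliptical. The normalized quadrature signals $r_\alpha,r_\beta$ of two pick-up coils then obey

$$
r_\alpha r_\beta\simeq\frac{\omega_\alpha\omega_\beta\,\omega_I^2}{(\omega_\beta^2-\omega_\alpha^2)^2}. \tag{1}
$$

This relation assumes two isolated modes, weak coupling, selective coils and no differential delay. The gyromagnetic ratio $\gamma_0=\mu/S$ requires in addition the ratio of the magnetic moment $\mu$ to $I$, which was taken from an image model of a sphere. Wei *et al.* have since treated all six degrees of freedom, including quadrupole forces, and found that librations generally hybridize with translations [7]. Their mixing coefficients are perturbative and depend on the model of the trap.

Free precession [8–10] is further out of reach. Precession has been seen with a mechanically spinning magnet [11]. For a non-spinning one, the image field is predicted to suppress the Larmor frequency by a factor of about $4\times10^6$ at radius $R=30\,\mu$m [8]. Full gyroscopic dynamics in a superconducting trap has therefore been thought to require $R<500$ nm [6], or even about 100 nm [8].

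Here we replace Eq. (1) by exact relations from which the mechanical model and the detector response drop out. We then show that the size limit is not intrinsic to Meissner levitation. The work is theoretical, and all numerical predictions are evaluations of the formulas derived below.

Consider a rigid magnet of any shape, with $\boldsymbol\mu=-\gamma_0\mathbf S$ fixed in the body, at a static equilibrium of an arbitrary potential. The potential may include gravity, frozen flux, higher multipoles and electrostatic forces. Let $\boldsymbol\xi=(\alpha,\beta)$ be the two tilt angles of the spin axis. Let $\boldsymbol\eta$ collect the three translations and the rotation about that axis, which may be free or trapped.

We add a uniform field $b$ along the equilibrium direction of $\boldsymbol\mu$. It leaves the equilibrium unchanged and adds the energy $\mu b(\alpha^2+\beta^2)/2$. The spin enters the angular momentum balance through $\dot{\mathbf S}=\boldsymbol\Omega\times\mathbf S$, where $\boldsymbol\Omega$ is the angular velocity. To first order, this adds $S\dot\beta$ to the $\alpha$ equation and $-S\dot\alpha$ to the $\beta$ equation, and nothing to the others. For motion proportional to $e^{-i\omega t}$,

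$$
\begin{aligned}
(\mathsf D_{\xi\xi}+\mu b+\omega S\sigma_y)\,\boldsymbol\xi+\mathsf D_{\xi\eta}\,\boldsymbol\eta&=0,\\
\mathsf D_{\eta\xi}\,\boldsymbol\xi+\mathsf D_{\eta\eta}\,\boldsymbol\eta&=0.
\end{aligned}\tag{2}
$$

The $\sigma_i$ are Pauli matrices. The real symmetric matrix $\mathsf D=\mathsf K-\omega^2\mathsf M$ contains the unknown stiffness and mass matrices.

The block $\mathsf D_{\eta\eta}$ is invertible at all but at most four positive frequencies, which we exclude. Then $\boldsymbol\eta=-\mathsf D_{\eta\eta}^{-1}\mathsf D_{\eta\xi}\boldsymbol\xi$, and

$$
(\mathsf Z+\mu b+\omega S\sigma_y)\,\boldsymbol\xi=0,\qquad
\mathsf Z=\mathsf D_{\xi\xi}-\mathsf D_{\xi\eta}\mathsf D_{\eta\eta}^{-1}\mathsf D_{\eta\xi}. \tag{3}
$$

All the unknown mechanics is in $\mathsf Z(\omega)$, which is real, symmetric and independent of $b$. The antisymmetric term is untouched by the elimination, as one expects from reciprocity [12].

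This suggests comparing two modes *at the same frequency and at different fields*, since they then share the same $\mathsf Z$. In practice, one records the $\beta$ mode at a field $b_1$. One then raises the field to the value $b_2$ at which the $\alpha$ mode reaches the same frequency $\omega$. Field tuning of the $\alpha$ mode has already been demonstrated [6,13].

A rotation of the $\alpha,\beta$ axes leaves $\sigma_y$ unchanged and brings $\mathsf Z$ to the form $Z_0+\delta\sigma_z$. Equation (3) therefore has two resonant fields, separated by

$$
\Delta b=b_2-b_1=\frac{2}{\mu}\sqrt{\delta^2+\omega^2S^2}. \tag{4}
$$

The corresponding modes are $\boldsymbol\xi_1=(\cos\chi,\,i\sin\chi)$ and $\boldsymbol\xi_2=(i\sin\chi,\,\cos\chi)$. Their degree of circular polarization is

$$
P=\sin2\chi=\frac{\omega S}{\sqrt{\delta^2+\omega^2S^2}}=\frac{2\omega}{\gamma_0\Delta b}. \tag{5}
$$

It remains to measure $P$ without calibration. Let each channel sense an unknown real combination of all six coordinates, followed by an unknown complex gain $G_j(\omega)$ that includes any delay. Because $\boldsymbol\eta$ is a real linear function of $\boldsymbol\xi$, the output amplitudes for mode $k$ are

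$$
V_j^{(k)}=A_k\,G_j(\omega)\;\mathbf a_j\cdot\boldsymbol\xi_k. \tag{6}
$$

The real vectors $\mathbf a_j$ are the same at both fields, and $A_k$ is the complex excitation amplitude.

We use three channels and require only that no two $\mathbf a_j$ be parallel. By absorbing real factors into the gains, we can take $\mathbf a_3=\mathbf a_1+\mathbf a_2$. Define

$$
w_k=\frac{\mathbf a_2\cdot\boldsymbol\xi_k}{\mathbf a_1\cdot\boldsymbol\xi_k},\qquad \Lambda_j=\frac{V_j^{(2)}}{V_j^{(1)}}.
$$

The measured ratios $\Lambda_j$ contain no gains. They satisfy $\Lambda_2/\Lambda_1=w_2/w_1$ and $\Lambda_3/\Lambda_1=(1+w_2)/(1+w_1)$, so that

$$
w_1=\frac{\Lambda_1-\Lambda_3}{\Lambda_3-\Lambda_2},\qquad w_2=\frac{\Lambda_2}{\Lambda_1}\,w_1. \tag{7}
$$

With $d_a=\det(\mathbf a_1,\mathbf a_2)$, substitution of the two modes gives

$$
\operatorname{Im}w_{1,2}=\pm\frac{d_a\sin\chi\cos\chi}{|\mathbf a_1\cdot\boldsymbol\xi_{1,2}|^2},\qquad
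w_2-w_1=\frac{d_a}{(\mathbf a_1\cdot\boldsymbol\xi_1)(\mathbf a_1\cdot\boldsymbol\xi_2)}.
$$

The crosstalk therefore cancels in the combination

$$
P^2=-\frac{4\operatorname{Im}w_1\operatorname{Im}w_2}{|w_1-w_2|^2}. \tag{8}
$$

This last step is the classical invariance of the cross-ratio, familiar from the calibration of microwave reflectometers.

To obtain $\omega_I$, let $\Sigma$ be the sum of the squares of all six mode frequencies, to which a free rotation contributes zero. Write the equations of motion as $\mathsf M\ddot{\mathbf q}+\mathsf G\dot{\mathbf q}+\mathsf K_b\mathbf q=0$, where $\mathsf G$ is the spin term and $\mathsf K_b$ includes the field. The associated first-order evolution matrix has eigenvalues $\pm i\omega_j$. The trace of its square gives

$$
\Sigma=\operatorname{tr}(\mathsf M^{-1}\mathsf K_b)-\tfrac12\operatorname{tr}\!\left[(\mathsf M^{-1}\mathsf G)^2\right].
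$$

Only the first term depends on $b$, so between the two fields $\Delta\Sigma=2\mu\Delta b/I$. For a nonspherical body, $1/I$ denotes the mean of the two transverse diagonal elements of the inverse inertia tensor. Combining this with Eq. (5) gives our first result:

$$
\boxed{\;\gamma_0=\frac{2\omega}{P\,\Delta b},\qquad \omega_I=\frac{P\,\Delta\Sigma}{4\omega}\;} \tag{9}
$$

Equations (7)–(9) are exact for small undamped oscillations at any coupling strength. The value of $\omega_I$ needs only frequencies and voltage ratios. The factor $g=\hbar\gamma_0/\mu_{\rm B}$ needs one calibrated field step, and no information on the size, density, magnetization or trap.

For the $23.6\,\mu$m sphere of Ref. [6], we take $f_\beta=464$ Hz, $f_\alpha\approx100$ Hz, $f_I=0.62$ Hz and $g=1.19$. Then $\Delta b\approx20\,\mu$T and $P\approx2.8\times10^{-3}$, which is the polarization already resolved there. The gain is in systematic accuracy. For instance, Eq. (9) can test whether the gap between the reported $g=1.10$–$1.19$ and the simple material estimate $1.28$ [6] comes from the mechanical model.

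Three possible sources of a false signal deserve comment. Shape anisotropy and hybridization cannot produce one: for $S=0$ every nondegenerate mode is real up to a phase, so Eq. (8) vanishes. Reciprocal damping turns the first of Eqs. (9) into a narrow two-sided bound, derived in the End Matter. Mechanical rotation about the spin axis does add to $S$. As in Ref. [6] we assume it to be thermal, which makes it a zero-mean effect below 1% for that sphere.

We now turn to the fully gyroscopic regime. Take a homogeneous, uniformly magnetized sphere of mass $m$ above a Meissner plane. Let $\theta$ be the angle of $\boldsymbol\mu$ from the vertical and $u=\cos\theta$. The image energy at height $z$ is $\mu_0\mu^2(1+u^2)/(64\pi z^3)$ [14]. We measure lengths and energies in units of

$$
z_0=\left(\frac{3\mu_0\mu^2}{32\pi mg_0}\right)^{1/4},\qquad E=\frac{mg_0z_0}{6},
$$

where $g_0$ is the gravitational acceleration. With an applied field $\mathbf B=(E/\mu)\mathbf h$, the potential is

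$$
U/E=\frac{1+u^2}{z^3}+6z-\mathbf h\cdot\hat{\boldsymbol\mu}. \tag{10}
$$

The vertical is a hard axis. Saturating a hard axis with a field is a familiar way to soften a magnetic mode [15], but here it meets two obstacles. A uniform vertical field violates the boundary condition on the superconductor. Moreover, cancelling only the stiffness leaves an anharmonic torque that dominates a microsphere even at thermal amplitudes.

Both obstacles can be removed by shaping the field. For an odd polynomial $h(z)$ with even primitive $H$, set

$$
\mathbf h=\nabla\,\frac1\pi\int_0^\pi H(z+ir\cos\phi)\,d\phi, \tag{11}
$$

where $r$ is the distance from the vertical axis. The integral is harmonic and even in $z$. Hence $\mathbf h$ is a vacuum field with no normal component on the plane, and it equals $h(z)\hat{\mathbf z}$ on the axis. For $N\ge2$ we choose

$$
h(z)=z\sum_{k=0}^{N}\left[a_k+\frac{\mu b}{E}\binom{-1/2}{k}\right](z^2-1)^k,\qquad
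(a_0,a_1,a_2,a_3)=\left(2,\,-1,\,\tfrac32,\,-\tfrac{11}{4}\right). \tag{12}
$$

The part proportional to $b$ is a probe field, uniform near $z=1$ up to terms of order $(z-1)^{N+1}$.

Put $\zeta=z-1$ and $s=1-\cos\theta$. Up to a constant, the expansion of Eq. (10) about the upright position is

$$
U=E\left[(3\zeta+s)^2+\tfrac32r^2+\dots\right]+\mu b\,s. \tag{13}
$$

For every $b>0$ this position is a strict local minimum in position and tilt. The translations have frequencies $\omega_z^2=3g_0/z_0$ and $\omega_r^2=g_0/(2z_0)$. Since $s\simeq\theta^2/2$, they decouple from the tilt at linear order.

The tilt thus obeys Eq. (3) with $\mathsf Z=-I\omega^2$. Its two modes are circular and counter-rotating, with frequencies

$$
\omega_\pm=\sqrt{\frac{\omega_I^2}{4}+\omega_I\Omega_{\rm L}}\;\pm\frac{\omega_I}{2},\qquad \Omega_{\rm L}=\gamma_0b. \tag{14}
$$

This is the spectrum of a freely floating magnet in the field $b$ [8,10]. The bare librational frequencies $\omega_\alpha=\omega_\beta=\sqrt{\omega_I\Omega_{\rm L}}$ vanish with $b$, so $\omega_I\gg\omega_\alpha,\omega_\beta$ can be met at any radius at which the magnet levitates. The slow mode then becomes Larmor precession with the unsuppressed ratio $\gamma_0$, and the fast mode becomes nutation at $\omega_I$.

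The cancellation extends beyond linear order. A tilting magnet sinks by $s/3$ and so samples the field profile, which can be chosen to balance the image torque along the way. Let $W(s)$ be the local minimum of $U$ over position. Our second result, proved in the End Matter, is the following.

*There is a sequence $a_k$, beginning as in Eq. (12), such that for every $N\ge2$*

$$
\boxed{\;W(s)=W(0)+\mu b\,s+O(s^{N+1})\;} \tag{15}
$$

*For $b>0$ and every sufficiently small tilt, the full nonlinear equations have an orbitally stable steady precession with no spinning about $\boldsymbol\mu$. Its frequency tends to $\omega_-$ as $\theta\to0$.*

The residual trap torque is thus $O(\theta^{2N+1})$. For $N=3$ and $\mu b\ll E$, the leading remainder in Eq. (15) is $\frac{82}{81}Es^4$. The ratio of the residual torque to the probe torque is then

$$
\epsilon\simeq\frac{328}{81}\,\frac{E}{\mu b}\,s^3. \tag{16}
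$$

Third order is the first at which thermal motion ceases to limit the size. At fixed material and fixed $\Omega_{\rm L}/\omega_I$, we have $E\propto R^{15/4}$ and $\mu b\propto I\omega_I^2\propto R$. The thermal tilt is $s_{\rm th}\simeq k_{\rm B}T/(\mu b)$. With compensation of order $N$, the relative residual torque at this tilt scales as

$$
\frac{E}{\mu b}\,s_{\rm th}^N\propto T^N R^{\,11/4-N}. \tag{17}
$$

It grows with the radius for $N\le2$ and *decreases* for $N\ge3$.

Table I gives examples. For the $23.6\,\mu$m sphere at 4.18 K, $\epsilon\approx5\times10^{-4}$ at the thermal tilt. This sphere has $10^5$ times the volume allowed by the 500 nm limit.

| $R$ ($\mu$m) | $z_0$ ($\mu$m) | $B_0$ ($\mu$T) | $f_I$ (Hz) | $b$ (pT) | $\theta_{\rm th}$ | $\theta_{10}$ |
|---|---|---|---|---|---|---|
| 10 | 177 | 6.4 | 3.5 | 21 | 2.5° | 6.0° |
| 23.6 | 337 | 12 | 0.62 | 3.7 | 1.7° | 4.0° |
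| 100 | 996 | 36 | 0.035 | 0.21 | 0.8° | 2.1° |

*Table I. Compensated trap with $N=3$, $\Omega_{\rm L}=0.1\,\omega_I$ and $T=4.18$ K. The magnetization (675 kA/m) and $g=1.19$ are from Ref. [6], and the density is 7430 kg/m³ [7]. The compensating field at the magnet is $B_0=2E/\mu$. The angle $\theta_{\rm th}$ is the thermal tilt, and $\theta_{10}$ is the tilt at which Eq. (16) gives $\epsilon=10\%$.*

Other disturbances can be estimated for the middle row. Thermal vertical motion modulates the angular stiffness by $6E\zeta$. Averaging over this fast motion adds a stiffness $2Ek_{\rm B}T/(I\omega_z^2)$, which is about 2% of $\mu b$, a fraction that also falls with $R$.

The technical tolerances, however, are severe. The field and the effective gravity must be stable to a fraction of $b/B_0\approx3\times10^{-7}$. A transverse offset between the centers of mass and of magnetization, which vanishes for a homogeneous body, must stay below about $\mu b\,\theta_{10}/(mg_0)\approx2$ pm. We do not claim that existing microspheres meet these conditions.

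An intermediate experiment is much less demanding, because Eq. (14) gives $\omega_+-\omega_-=\omega_I$ for every $b>0$. At $b\approx1\,\mu$T the same sphere would show a doublet near 100 Hz, split by 0.62 Hz and visible in a single channel. In the horizontal geometry of Ref. [6], the spin changes the mode separation by only about 0.5 mHz. The spin dominates the doublet as long as residual asymmetries keep $|f_\alpha-f_\beta|$ below $f_I$.

In conclusion, three uncalibrated channels and one field step determine the gyroscopic coupling of a levitated magnet exactly, without a model of the magnet or the trap. A shaped static field turns that coupling from a small correction into the dominant dynamics of an ideal macroscopic sphere. The first result could be tested by adding one pick-up channel to an existing apparatus. The second holds near the upright orientation, and whether a static trap can be torque-free at all orientations remains open.

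## References

[1] J. C. Maxwell, *A Treatise on Electricity and Magnetism*, Vol. II (Clarendon, Oxford, 1873).

[2] A. Einstein and W. J. de Haas, Verh. Dtsch. Phys. Ges. **17**, 152 (1915).

[3] S. J. Barnett, Phys. Rev. **6**, 239 (1915).

[4] D. F. Jackson Kimball, A. O. Sushkov, and D. Budker, Phys. Rev. Lett. **116**, 190801 (2016).

[5] C. C. Rusconi, V. Pöchhacker, K. Kustura, J. I. Cirac, and O. Romero-Isart, Phys. Rev. Lett. **119**, 167202 (2017).

[6] F. Ahrens and A. Vinante, *Observation of gyroscopic coupling in a non-spinning levitated ferromagnet*, arXiv:2504.13744.

[7] Z. Wei, V. Wachter, Y. Wang, T. Madhavan, M. D. Lukin, and B. A. Stickler, *Quadrupole-induced alignment and sensing with Meissner-levitated micromagnets*, arXiv:2611.35125.

[8] P. Fadeev *et al.*, *Ferromagnetic gyroscopes for tests of fundamental physics*, arXiv:2010.08731.

[9] M. Belovs *et al.*, *Gyromagnetic effects in dynamics of magnetic microparticles*, arXiv:2310.14674.

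[10] D. F. Jackson Kimball, *Quantum dynamics of a levitated ferromagnetic gyroscope*, arXiv:2607.16592.

[11] J. K. Jose *et al.*, *Ultrafast Meissner-levitated microrotor*, arXiv:2509.24964.

[12] H. B. G. Casimir, Rev. Mod. Phys. **17**, 343 (1945).

[13] F. Ahrens *et al.*, *Levitated ferromagnetic magnetometer with energy resolution well below ħ*, arXiv:2401.03774.

[14] A. Vinante *et al.*, Phys. Rev. Applied **13**, 064027 (2020).

[15] E. C. Stoner and E. P. Wohlfarth, Phil. Trans. R. Soc. A **240**, 599 (1948).

[16] J. E. Marsden and T. S. Ratiu, *Introduction to Mechanics and Symmetry* (Springer, New York, 1999).

## END MATTER

We first prove the statements about the compensated trap, and then complete the analysis of the measurement.

*Cancellation of the torque.* Let $\mathbf r$ be the horizontal position and $\mathbf v$ the horizontal part of $\hat{\boldsymbol\mu}$, so that $v^2=2s-s^2$. Expanding Eq. (11) off the axis gives

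$$
\frac UE=\frac{1+u^2}{z^3}+6z-hu+\frac{h'}{2}\,\mathbf r\cdot\mathbf v+\frac{h''}{4}\,r^2u+O(r^3v,\,r^4). \tag{18}
$$

Set $b=0$ for the moment. The coefficients $a_0,a_1,a_2$ give $h=2+3\zeta^2+O(\zeta^3)$. The terms of Eq. (18) linear in $\zeta$ and $s$ then cancel. The next terms are $9\zeta^2+6s\zeta+s^2+\frac32r^2$, as in Eq. (13).

The Hessian in the position variables is positive definite. By the implicit function theorem, there is a unique nearby minimum over position, analytic in $\mathbf v$. Axial symmetry then makes $W$ analytic in $s$. At the minimum,

$$
\zeta=-s/3+O(s^2),\qquad r=O(s^{3/2}).
$$

It follows that $W-W(0)=E\sum_{k\ge3}c_ks^k$, which proves Eq. (15) for $N=2$ and $b=0$.

Now add to $h$ the term $a_kz(z^2-1)^k=a_k(2\zeta)^k+O(\zeta^{k+1})$, with $k\ge3$. At the old minimum, its off-axis contributions to $U/E$ are $O(\zeta^{k-1}rv,\ \zeta^{k-2}r^2)=O(s^{k+1})$. It also adds a force $O(s^{k-1})$. Moving to the new minimum therefore changes the energy by $O(s^{2k-2})$, which is $O(s^{k+1})$ because $k\ge3$. Hence all lower coefficients are unchanged, while

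$$
c_k\ \to\ c_k-\left(-\tfrac23\right)^ka_k. \tag{19}
$$

Each $c_k$ can thus be cancelled in turn by a unique $a_k$. The probe field differs from a uniform field by a profile of order $\zeta^{N+1}$. By the same estimate, it adds $\mu b\,s+O(s^{N+1})$ to $W-W(0)$. This proves Eq. (15).

For $N=3$ and $b=0$, Eq. (12) gives

$$
h=2+3\zeta^2-11\zeta^3-\tfrac{95}{2}\zeta^4+\dots
$$

Through fourth order in $(\zeta,s)$, minimizing Eq. (18) over $\mathbf r$ contributes

$$
-\frac{h'^2v^2}{4h''u}=-3s\zeta^2-\tfrac32s^2\zeta^2+\dots
$$

To the same order, and up to a constant,

$$
\frac UE=(3\zeta+s)^2-3\zeta(\zeta+s)(3\zeta+s)+\tfrac{155}{2}\zeta^4+9s\zeta^3+\tfrac92s^2\zeta^2. \tag{20}
$$

The cubic term vanishes at $\zeta=-s/3$, which confirms $a_3=-11/4$. With $t=3\zeta+s=O(s^2)$, Eq. (20) becomes $t^2+\frac23s^2t+\frac{91}{81}s^4+O(s^5)$. Its minimum over $t$ is $\frac{82}{81}s^4+O(s^5)$, as used in Eq. (16).

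*Nonlinear precession.* We restore physical units in this paragraph. The torque on the sphere is perpendicular to $\hat{\boldsymbol\mu}$, so the angular velocity about that axis is conserved. We set it to zero. The rotational equation is then

$$
I\,\hat{\boldsymbol\mu}\times\ddot{\hat{\boldsymbol\mu}}-S\,\dot{\hat{\boldsymbol\mu}}=-\hat{\boldsymbol\mu}\times\frac{\partial U}{\partial\hat{\boldsymbol\mu}}.
$$

The energy $\mathcal H$ and the total vertical angular momentum $J_z$ are conserved. Following the energy–momentum method [16], we complete the squares in $\mathcal H-\Omega J_z$. Up to a constant, this quantity equals the kinetic energy of the position and of $\hat{\boldsymbol\mu}$ in a frame rotating at $\Omega$, plus

$$
U_\Omega=U+S\Omega u+\tfrac12I\Omega^2u^2-\tfrac12m\Omega^2r^2.
$$

The steady precessions are the critical points of $U_\Omega$.

We take $\omega_-<\omega_r$ throughout the statement on nonlinear precession. This holds by a wide margin in Table I. The centrifugal term then only reduces the positive horizontal stiffness, and it changes the minimum over position at order $s^3$. Stationarity in $s$ gives

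$$
\Omega+\frac{\Omega^2}{\omega_I}\cos\theta=\Omega_{\rm L}+\frac ES\,O\!\left(s^N,\ \frac{\Omega^2s^2}{\omega_r^2-\Omega^2}\right). \tag{21}
$$

Without the remainder, this is the precession law of a free magnet [10]. At $s=0$ it has the simple root $\Omega=\omega_-$, which continues to all sufficiently small $s$.

After minimization over position, $d^2U_\Omega/ds^2=I\Omega^2+O(s)$, which is positive for small $s$. The orbit is therefore a strict local minimum of the conserved quantity $\mathcal H-\Omega J_z$, modulo rotations about the vertical. This proves orbital stability.

*Coils.* Only finitely many derivatives of $h$ at $z=1$ enter these results, and finitely many current loops can supply them. Consider a thin coaxial loop of radius $a$ at height $L>1$. Together with its image, it produces an axial field proportional to

$$
\int_0^\infty ka\,J_1(ka)\,e^{-kL}\sinh(kz)\,dk.
$$

Suppose that a combination $\sum_{j=0}^N\lambda_j\partial_z^j$ of its derivatives vanished at $z=1$ for every $a$. Uniqueness of the Hankel transform would give $\sum_j\lambda_jk^j[e^k-(-1)^je^{-k}]=0$ for all $k>0$, which forces every $\lambda_j$ to vanish. Thus $N+1$ suitably chosen loops can set $h(1),\dots,h^{(N)}(1)$ freely. In particular, five loops reproduce Eq. (20).

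*Damping.* Suppose that reciprocal, passive losses act on $\boldsymbol\xi$. Losses in $\boldsymbol\eta$ may also be included if the channels sense only $\boldsymbol\xi$. In either case, $\mathsf Z=\mathsf Z'-i\omega\mathsf\Gamma$, where $\mathsf Z'$ and $\mathsf\Gamma$ are real and symmetric and $\mathsf\Gamma\ge0$.

At fixed drive frequency, the response as a function of $b$ has two complex poles $b_1,b_2$. We assume that they are distinct and visible in all channels. Their residues have the form (6), so Eq. (7) still gives $w_1$ and $w_2$. The data therefore determine the matrix $\mathsf Q$ with eigenvalues $b_k$ and eigenvectors $(1,w_k)$.

Let $\mathsf a$ be the real matrix with rows $\mathbf a_1,\mathbf a_2$. Equation (3) gives $\mathsf Q=-\mathsf a(\mathsf Z+\omega S\sigma_y)\mathsf a^{-1}/\mu$. The entrywise imaginary part $\mathsf Q''$ is thus similar to $(\omega/\mu)(\mathsf\Gamma+iS\sigma_y)$, so that

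$$
\det\mathsf Q''=\frac{\omega^2}{\mu^2}\left(\det\mathsf\Gamma+S^2\right),\qquad
\operatorname{tr}\mathsf Q''=\frac\omega\mu\operatorname{tr}\mathsf\Gamma.
$$

Since $0\le\det\mathsf\Gamma\le(\operatorname{tr}\mathsf\Gamma)^2/4$,

$$
\det\mathsf Q''-\tfrac14(\operatorname{tr}\mathsf Q'')^2\;\le\;\frac{\omega^2}{\gamma_0^2}\;\le\;\det\mathsf Q''. \tag{22}
$$

A positive lower bound cannot be produced by damping alone, however anisotropic. The relative width of the interval is $(\bar\Gamma/\omega_I)^2$, where $\bar\Gamma=\operatorname{tr}\mathsf\Gamma/(2I)$. For example, it is $7\times10^{-4}$ for $\bar\Gamma=0.1\,{\rm s}^{-1}$ and $f_I=0.62$ Hz.

*Two channels.* The third channel cannot be dropped when the gains and the mixing are unrestricted. With two channels, the amplitudes determine only $w_2/w_1$. A common phase rotation of $w_1$ and $w_2$ preserves this ratio, and it takes Eq. (8) continuously to zero as one of them approaches the real axis. Every pair in opposite half-planes arises from some $\chi$ and some real mixing matrix. The same amplitudes are therefore compatible with arbitrarily small $P$.

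If the two channels are phase matched, as in Ref. [6], the cross-ratio gives an exact version of Eq. (1) at a single field. In the two-mode model, the eigenfrequencies $\omega_\pm$ solve $(\omega_\alpha^2-\omega^2)(\omega_\beta^2-\omega^2)=\omega^2\omega_I^2$. Hence

$$
\omega_+\omega_-=\omega_\alpha\omega_\beta,\qquad
(\omega_+\pm\omega_-)^2=(\omega_\alpha\pm\omega_\beta)^2+\omega_I^2.
$$

The modes have $\beta/\alpha=i\kappa_\pm$, with $\kappa_\pm=(\omega_\pm^2-\omega_\alpha^2)/(\omega_\pm\omega_I)$. These satisfy

$$
\kappa_+\kappa_-=-\frac{\omega_\alpha}{\omega_\beta},\qquad
\kappa_+-\kappa_-=\frac{(\omega_+-\omega_-)(\omega_\alpha+\omega_\beta)}{\omega_I\,\omega_\beta}.
$$

Let $X$ be the right-hand side of Eq. (8), evaluated with the ratios $V_2/V_1$ of the two modes. Invariance under real mixing gives $X=-4\kappa_+\kappa_-/(\kappa_+-\kappa_-)^2$. Solving for $\omega_I$,

$$
\omega_I^2=\frac{X\,(\omega_+^2-\omega_-^2)^2}{4\omega_+\omega_-+X\,(\omega_+-\omega_-)^2}. \tag{23}
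$$

This holds for any invertible real crosstalk and any coupling strength. For selective coils and weak coupling, $X\simeq4r_\alpha r_\beta\ll1$, and Eq. (23) reduces to Eq. (1).
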